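\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.5in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{notn}{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
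\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\rank}{rank}

\title{A First-Order Approach to Unlikely Intersections\\ with Bruhat Strata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Urbanik showed that when a subvariety of an abelian-type Shimura variety is
reduced modulo varying primes, its positive-dimensional unlikely intersections
with Bruhat strata are explained by special subvarieties, apart from finitely
many primes. He deduced this from a theorem on families with $\Q$-simple
monodromy. We give a short proof of both results, which uses no jets and
appeals to no Ax-Schanuel or Zilber-Pink theorem. The conjugate filtration lifts
the intersections to a flag bundle. Their Zariski closure there is a variety
with too many horizontal tangent vectors, and the Maurer-Cartan equation shows
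that such a variety cannot have full monodromy.
\end{abstract}

\tableofcontents

\section{Introduction}

De Rham cohomology in characteristic $p$ carries two filtrations, the Hodge
filtration and the conjugate filtration. In a family, the loci where their
relative position is constant are called \emph{Bruhat strata} \cite{Wed14}. Each
has an expected codimension. For a family defined over a number ring, one can
ask whether this expectation can fail for infinitely many primes. Urbanik
\cite{Urb22b} proved that positive-dimensional failures are confined to
subvarieties with small monodromy.

His proof constructs infinitesimal period maps of order $r < p$, and feeds their
jets into a non-density theorem \cite[Prop.~5.8]{Urb22a}. That theorem passes to
characteristic zero by letting $r$ grow, and rests on the Ax-Schanuel theorem of
Bakker and Tsimerman \cite{BT19}. The characteristic zero theory has since been
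treated by differential algebra: Baldi and Urbanik \cite{BU24} derive the
geometric Zilber-Pink theorem of \cite{BKU24} from the Ax-Schanuel theorem for
principal connections of Bl\'azquez-Sanz, Casale, Freitag and Nagloo
\cite{BCFN21}. Recent mixed characteristic work of Urbanik and Yang \cite{UY26}
continues to use jets of unbounded order together with geometric Zilber-Pink.

In this paper we show that tangent vectors suffice for Bruhat strata. The
conjugate filtration is stable under the Gauss-Manin connection, so it lifts any
subvariety in characteristic $p$ to a horizontal subvariety of a flag bundle.
Having $d$ independent horizontal tangent vectors is a determinantal condition,
so it passes to the Zariski closure of all these lifts, and hence to
characteristic zero. There we prove that the connection form has maximal rank
on any subvariety of the frame bundle with full monodromy, by induction along
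the fibres of a Gauss map. A dimension count finishes the proof.

Several of the ideas have earlier sources. The horizontality of the conjugate
filtration is also the characteristic $p$ input of \cite[\S2.3]{Urb22b}. Our
maximal rank statement, Proposition~\ref{rankprop}, is a weak form of
Ax-Schanuel. We prove it from scratch, but the use of the Maurer-Cartan equation
to produce a constant Lie subalgebra comes from \cite{BCFN21}, which follows the
method of Ax \cite{Ax71}. Normality of the monodromy of a general fibre is a
familiar tool for proving non-density, as in \cite{BKU24, BU24}. What we add is
the first-order passage to characteristic zero, and the induction that makes
Zariski closures of leaves and families of weakly special subvarieties
unnecessary.

\subsection{Results for Shimura Varieties}

We begin with the moduli space $\mathcal{A}_{g,n}$ of principally polarized
abelian varieties of dimension $g$ with level $n$ structure. Its Bruhat stratum
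$S_{k,p} \subset \mathcal{A}_{g,n,\mathbb{F}_p}$ consists of the abelian
varieties $E$ with $\dim \Hom(\alpha_p, E) = k$.

\begin{notn}
For a constructible set $C$ in a variety, $[C]^{>e}$ is the union of the
irreducible components of $C$ whose dimension exceeds $e$.
\end{notn}

\begin{thm}[{\cite[Thm.~1.2]{Urb22b}}]
\label{siegelthm}
Let $\cT \subset \mathcal{A}_{g,n}$ be closed, and let $e \geq 0$ be an integer
with $e \geq \dim \cT_{\C} - k(k+1)/2$. Let $\cZ$ be the Zariski closure of
$\bigcup_p [\cT_{\mathbb{F}_p} \cap S_{k,p}]^{>e}$. Then every component of
$\cZ_{\C}$ is contained in a proper special subvariety.
\end{thm}

More generally, let $X$ be a Shimura variety of abelian type and neat level whose
adjoint group is $\Q$-simple, and let $\cX$ be its integral canonical model over
$R = \mathcal{O}_K[1/N]$. Its Bruhat strata are recalled in \S\ref{shimsec}.

\begin{thm}[{\cite[Thm.~1.3]{Urb22b}}]
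\label{shimthm}
Let $\cT \subset \cX$ be closed and let $e \geq 0$ be an integer. For each $\pp$
in a set $\mathcal{P}$ of primes of $R$, let $\cX_{\alpha,\pp}$ be a Bruhat
stratum, with $\alpha$ allowed to depend on $\pp$, such that
\[ e \geq \dim \cT_{\C} + \dim \cX_{\alpha,\pp} - \dim X . \]
Let $\cZ$ be the Zariski closure of
$\bigcup_{\pp \in \mathcal{P}} [\cT_{\kappa(\pp)} \cap \cX_{\alpha,\pp}]^{>e}$.
Then every component of $\cZ_{\C}$ is contained in a proper special subvariety
of $X$.
\end{thm}

\subsection{Results for Variations of Hodge Structure}
\label{hodgeintro}

Let $R \subset \C$ be a ring whose fraction field is a number field. Let $S$ be
a smooth $R$-scheme of finite type with $S_{\C}$ connected, and consider a
smooth projective family over $S$ with geometrically connected fibres. Its
cohomology in a fixed degree gives a variation of Hodge structure $\mathbb{V}$,
with period map $\varphi$, and a de Rham bundle $(\cH, \nabla, F^{\bullet})$.

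To \emph{enlarge} $R$ is to adjoin finitely many algebraic numbers to it. This
loses only finitely many primes and does not affect our conclusions, so we do it
freely. After enlarging $R$, the filtration $F^{\bullet}$ consists of
subbundles, and each reduction $\cH_{\kappa(\pp)}$ has a descending conjugate
filtration $F^{\bullet}_c$ by subbundles of the same ranks. By
\cite[\S2.3]{Kat72} it satisfies
\begin{equation}
\label{horizontal}
\nabla F^i_c \subset \Omega^1_{S_{\kappa(\pp)}} \otimes F^i_c
\qquad \text{for all } i .
\end{equation}

\begin{defn}
For an irreducible subvariety $W \subset S_{\C}$, let $\bH_W$ be the identity
component of the Zariski closure of the monodromy of $\mathbb{V}$ on the
normalization of $W$. We call $W$ \emph{weakly special} if no larger irreducible
subvariety has the same group. We write $\bH = \bH_{S_{\C}}$.
\end{defn}

These groups are defined over $\Q$. By \cite[Thm.~1]{And92}, $\bH_W$ is normal in
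the derived group of the generic Mumford-Tate group of $W$, and so is semisimple.

Fix finitely many global Hodge tensors of $\mathbb{V}$, one of them a
polarization, whose stabilizer $\bG$ normalizes $\bH$. Assume that their de Rham
realizations $\nu = (\nu_i)$ are flat tensors of $\cH$ defined over $R$. For a
filtration $L^{\bullet}$, write $L^{\mathrm{mid}}$ for the step $L^m$ on a tensor
space of weight $2m$. We consider primes $\pp$ with the property
\begin{center}
($\pp$-Hodge) \qquad each $\nu_i$ lies in
$F^{\mathrm{mid}} \cap F_c^{\mathrm{mid}}$ modulo $\pp$.
\end{center}
The quadruples $(\cH_s, F^{\bullet}_s, F^{\bullet}_{c,s}, \nu_s)$ at geometric
points $s$ above such primes fall into finitely many isomorphism \emph{types}
$\alpha$, indexed independently of $\pp$. The points of type $\alpha$ form the
\emph{Bruhat locus} $S_{\kappa(\pp),\alpha}$. Each type also determines a
Schubert stratum $\check{D}_{\alpha}$ in the flag variety $\check{D}$ of $\bH$.
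We give the details in \S\ref{typesec}. The main theorem is the following.

\begin{thm}[{\cite[Thm.~1.8]{Urb22b}}]
\label{mainthm}
Assume that $\varphi$ is quasi-finite and $\bH$ is $\Q$-simple. Let
$\mathcal{P}$ be an infinite set of primes satisfying \emph{($\pp$-Hodge)}, let
$\alpha$ be a type, and let $e \geq 0$ be an integer with
\[ e \geq \dim S_{\C} + \dim \check{D}_{\alpha} - \dim \check{D} . \]
Then the Zariski closure $\cZ$ of
$\bigcup_{\pp \in \mathcal{P}} [S_{\kappa(\pp),\alpha}]^{>e}$ is not all of $S$,
and every component of $\cZ_{\C}$ is contained in a proper weakly special
subvariety of $S_{\C}$.
\end{thm}

\begin{rem}
In \cite{Urb22b} the group $\bG$ fixes all global Hodge tensors, and a
polarization is likewise included among the $\nu_i$. Such a $\bG$ normalizes
$\bH$: the orthogonal projector of $\End \mathbb{V}_{\Q}$ onto the Lie algebra
of $\bH$ is a global Hodge tensor, by the normality just quoted. The inequality
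there is written using the reductions of $\check{D}_{\alpha}$ at the primes of
$\mathcal{P}$, almost all of which have dimension $\dim \check{D}_{\alpha}$.
Thus the hypotheses of \cite[Thm.~1.8]{Urb22b} imply ours.
\end{rem}

\section{A First-Order Criterion for Bruhat Loci}

Throughout this section $\varphi$ is quasi-finite and $\bH$ is $\Q$-simple. A
\emph{general} point is any point of a suitable dense Zariski open set. All
projections to $S$ are denoted by $\pi$.

\subsection{Preliminaries}

\subsubsection{Flag and Frame Bundles}

Enlarge $R$ so that there is a point $s_0 \in S(R)$ with $V = \cH_{s_0}$ free,
and put $A = F^{\bullet}_{s_0}$ and $t = \nu_{s_0}$. We view $\bH \subset \bG$ as
subgroups of $\GL(V_{\C})$, with Lie algebras $\fh \subset \fg$. Since $\fh$ is
a semisimple ideal, $\fg$ is the direct sum of $\fh$ and its centralizer. The
projection $\pr : \fg \to \fh$ is a $\bG$-equivariant map of Lie algebras.

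Let $Y \to S$ be the projective $S$-scheme of flags in $\cH$ with the same ranks
as $F^{\bullet}$. The connection lifts each vector field on $S/R$ to a
\emph{horizontal} vector field on $Y$. Explicitly, if $\nabla = d + \Theta$ in a
local frame, the deformation $(1 + \varepsilon \xi) L$ of a flag $L$ over a
tangent vector $v$ is horizontal when $\xi + \Theta(v)$ preserves $L$. In any
characteristic, a $\nabla$-stable filtration therefore defines a section of $Y$
whose tangent vectors are horizontal.

Let $P \to S_{\C}$ be the variety of isomorphisms $b : V_{\C} \to \cH_s$ with
$b(t) = \nu_s$. As $\nu$ is flat, parallel transport shows that $P$ is a
$\bG$-torsor. It carries the algebraic connection form $\omega = b^{-1}\nabla b$.
Analytically locally we can write $b = b_0 g$ with $b_0$ a flat frame and
$g \in \bG$, and then $\omega = g^{-1}dg$. So $\omega$ takes values in $\fg$, its
kernel consists of the horizontal vectors of $P$, and it satisfies the
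Maurer-Cartan equation. Put $\theta = \pr \circ\, \omega$. For vector fields
$\xi, \eta$ on any smooth subvariety of $P$, that equation gives
\begin{equation}
\label{MC}
\xi\,\theta(\eta) - \eta\,\theta(\xi) - \theta([\xi,\eta])
+ [\theta(\xi),\theta(\eta)] = 0 .
\end{equation}

\subsubsection{Types and Their Codimensions}
\label{typesec}

This subsection only makes the notation of Theorem~\ref{mainthm} precise. Let
$N$ be the projective scheme of flags $L$ in $V$, with the ranks of $A$, such
that all $t_i$ lie in $L^{\mathrm{mid}}$. The next fact is known
(cf.~\cite[VI.B.1]{GGK12}), and we include a proof for completeness.

\begin{lem}
\label{orbitlem}
Every $\bG$-orbit in $N_{\C}$ is open. Hence the orbits are closed and finite in
number, and their stabilizers are parabolic.
\end{lem}

\begin{proof}
Work over $\C$. Let $T$ be the direct sum of the tensor spaces containing the
$t_i$, each twisted to weight zero. Define $u : \End V \to T$ by
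$u(\xi) = \xi \cdot t$, and let $u^*$ be its transpose for the forms induced by
the polarization. As $u$ is a morphism of polarized Hodge structures,
$\Delta = u^*u$ is self-adjoint for the Hodge metric, with kernel
$\ker u = \fg$. So $1 - r(\Delta)\Delta$ is a projector onto $\fg$ for some
polynomial $r$.

Let $L \in N(\C)$. Since $t \in L^0 T$, the map $u$ preserves $L$. So does $u^*$,
because $L$ is self-dual for the polarization, which is one of the $t_i$. A
tangent vector to $N$ at $L$ is given by some $\xi \in \End V$, modulo
$L^0 \End V$, with $u(\xi) \in L^0 T$. Then $r(\Delta)\Delta\xi \in L^0\End V$,
so $\xi \in \fg + L^0 \End V$. Thus $N$ and the orbit of $L$ have the same
tangent space, and the orbit is open.
\end{proof}

Write $\bG_L$ for the stabilizer of a flag $L$. By the Bruhat decomposition
\cite[14.12]{Bor91}, $\bG_A$ has finitely many orbits on $N_{\C}$. These are the
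types $\alpha$. Enlarge $R$ so that each contains a flag $B_{\alpha} \in N(R)$.
A quadruple \emph{has type} $\alpha$ if it is isomorphic to
$(V, A, B_{\alpha}, t)$ over an algebraically closed field.

Parallel transport and Lemma~\ref{orbitlem} show that
$(\cH_s, F^{\bullet}_s, \nu_s) \simeq (V, A, t)$ for all $s \in S(\C)$. By
Chevalley's constructibility theorem we may enlarge $R$ so that this holds at all
geometric points, and so that the orbits of the $B_{\alpha}$ partition every
fibre of $N$. Under ($\pp$-Hodge), each point of $S_{\kappa(\pp)}$ then has
exactly one type. Chevalley's theorem also shows that
\[ Y_{\alpha} = \{ (s, L) \in Y : (\cH_s, F^{\bullet}_s, L, \nu_s)
\text{ has type } \alpha \} \]
is constructible, since it is the image of a scheme of isomorphisms.

Fix $\alpha$, write $B = B_{\alpha}$, and let $\fa, \fb$ be the Lie algebras of
$\bG_A, \bG_B$. The variety $\check{D}$ consists of the $\bH$-conjugates of the
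parabolic subgroup $\bH \cap \bG_A$, and $\check{D}_{\alpha} \subset \check{D}$
consists of those which are also $\bG_B$-conjugate to it. This is the stratum
defined in \cite[\S2.1.2]{Urb22b}. As $\fa$ is parabolic we have
$\pr(\fa) = \fa \cap \fh$, so the tangent space of $\check{D}_{\alpha}$ is the
image of $\pr(\fb)$ in $\fh/\pr(\fa)$. Hence
\begin{equation}
\label{codim}
c_{\alpha} := \dim \check{D} - \dim \check{D}_{\alpha}
= \dim \fh/\pr(\fa + \fb) .
\end{equation}

\subsection{The Rank of the Connection Form}

For a smooth irreducible complex variety $U$ with a morphism
$\pi : U \to S_{\C}$, let $\bH_U$ be the connected algebraic monodromy group of
$\pi^*\mathbb{V}$. We need three standard facts about it.

\begin{lem}
\label{monlem}
\begin{itemize}
\item[(i)] If $W$ is the Zariski closure of $\pi(U)$, then $\bH_U = \bH_W$.
\item[(ii)] If $U'$ is a component of a general fibre of a morphism from $U$ to a
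variety, then $\bH_{U'}$ is normal in $\bH_U$.
\item[(iii)] If $\pi$ is not constant, then $\bH_U$ is not trivial.
\end{itemize}
\end{lem}

\begin{proof}
The fundamental group of a normal variety is a quotient of that of any dense open
subset. A dominant morphism of complex varieties is a topological fibre bundle
over a dense open subset of its target \cite[Cor.~5.1]{Ver76}. In the homotopy
sequence of this bundle, the image of the fundamental group of the fibre is
normal, which gives (ii). The image of the fundamental group of the total space
has finite index, as the fibre has finitely many components. This gives (i).

If $\bH_U$ is trivial, $\pi^*\mathbb{V}$ is a constant local system on a finite
cover of $U$. The Hodge components of a global flat section are flat
\cite[Thm.~7.22]{Sch73}, so $\varphi \circ \pi$ is constant. Since $\varphi$ is
quasi-finite, $\pi$ is constant.
\end{proof}

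\begin{prop}
\label{rankprop}
Let $U \subset P$ be a smooth irreducible locally closed subvariety with
$\bH_U = \bH$. Suppose that at a general point $b \in U$ some vector of $T_bU$ is
killed by $\theta$ but not by $d\pi$. Then $\theta(T_bU) = \fh$ for general $b$.
\end{prop}

\begin{proof}
Let $U$ be a counterexample of least dimension. Shrink it so that the hypothesis
holds at every point and $\theta|_{TU}$ has constant rank $r < \dim \fh$. We
obtain an algebraic Gauss map
\[ \gamma : U \to \mathrm{Gr}(r, \fh), \qquad b \mapsto \theta(T_bU) . \]
If $\xi, \eta$ are local vector fields on $U$ with $\theta(\xi) = 0$, then
\eqref{MC} reads $\xi\,\theta(\eta) = \theta([\xi,\eta])$. So differentiation
along $\xi$ preserves the subbundle $\theta(TU)$ of $\fh \otimes \mathcal{O}_U$.
In other words,
\[ \ker \theta|_{TU} \subset \ker d\gamma . \]

Suppose $\gamma$ is not constant, and let $U'$ be a component of a general fibre.
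It is smooth, with tangent bundle $\ker d\gamma$. So at each of its points it has
a tangent vector killed by $\theta$ but not by $d\pi$, and in particular
$\pi|_{U'}$ is not constant. By Lemma~\ref{monlem}, $\bH_{U'}$ is a non-trivial
connected normal $\Q$-subgroup of $\bH$, and therefore equals $\bH$. Since
$\theta(T_bU') \subset \theta(T_bU) \neq \fh$, the variety $U'$ is a smaller
counterexample. This is impossible.

Thus $\gamma$ is constant, with value $\fk \subsetneq \fh$. The first three terms
of \eqref{MC} lie in $\fk$, so $\fk$ is a Lie subalgebra. The tautological frame
identifies $\pi^*\End \cH$ with $\End V_{\C} \otimes \mathcal{O}_U$, with
connection $d + \ad \omega$. On the flat subbundle $\fh \otimes \mathcal{O}_U$
this connection is $d + \ad \theta$, and $\bH_U = \bH$ acts on the fibre by the
adjoint representation. As $\theta$ takes values in the subalgebra $\fk$, the
subbundle $\fk \otimes \mathcal{O}_U$ is flat. Hence $\fk$ is stable under $\bH$,
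so it is an ideal. But then $\ad \theta$ vanishes on $\fh/\fk$. The quotient
connection is thus trivial, and $\bH$ acts trivially on $\fh/\fk$. This is
absurd, because $\fh/\fk$ is a non-zero semisimple Lie algebra.
\end{proof}

\subsection{The Criterion and the Main Theorem}

All three theorems of the introduction follow from a single inequality.

\begin{thm}
\label{critthm}
Fix a type $\alpha$ and an integer $d \geq 1$. Let $\{C_j\}$ be any family of
irreducible locally closed subvarieties of geometric closed fibres of $S$, each
of dimension at least $d$ and consisting of points of type $\alpha$. Let $\cZ$ be
the Zariski closure of their images in $S$, and let $W$ be a component of
$\cZ_{\C}$. Then $\dim W \geq d$, and
\[ \bH_W = \bH \quad \Longrightarrow \quad \dim W \geq d + c_{\alpha} . \]
\end{thm}

\begin{proof}
\emph{Passage to characteristic zero.} The conjugate filtration lifts each $C_j$
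to a map $\sigma_j : C_j \to Y$ with image in $Y_{\alpha}$. Let $Z \subset Y$ be
the reduced Zariski closure of all these images. As $Y \to S$ is proper,
$\pi(Z) = \cZ$.

Locally on $Y$, let $f_1, \dots, f_m$ generate the ideal of $Z$, and let
$\partial_1, \dots, \partial_n$ be the horizontal lifts of a basis of vector
fields on $S/R$. By \eqref{horizontal}, the differential of $\sigma_j$ embeds
each tangent space of $C_j$ in the space of horizontal vectors. The $f_l$ vanish
on $\sigma_j(C_j)$, so their differentials kill these vectors. Therefore
\[ \rank\,(\partial_i f_l) \leq n - d \]
on every $\sigma_j(C_j)$. This is a closed condition, so it holds on all of $Z$.
Thus every Zariski tangent space of $Z_{\C}$ contains $d$ independent horizontal
vectors.

The constructible set $Z \cap Y_{\alpha}$ is dense in $Z$, so it contains a dense
open subset, which remains dense in $Z_{\C}$. Also $Z_{\C}$ is reduced, since we
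are in characteristic zero. We may therefore choose a smooth irreducible open
subset $Z_0 \subset Z_{\C}$ which lies in $Y_{\alpha}$ and dominates $W$. As
$d\pi$ is injective on horizontal vectors, $\dim W \geq d$.

\smallskip
\emph{The dimension count.} Assume $\bH_W = \bH$. The map
$\beta : P \to Y_{\C}$, $b \mapsto b(B)$, is a $\bG_B$-torsor over its image,
which contains $Z_0$. It sends flat frames to flat flags, so it identifies
horizontal spaces. Let $U$ be a component of $\beta^{-1}(Z_0)$. Then $U$ is
smooth and dominates $W$, and each $T_bU = d\beta^{-1}(T_{\beta(b)}Z_0)$ contains
a $d$-dimensional horizontal subspace $K$. On $K$ the form $\theta$ vanishes and
$d\pi$ is injective. By Lemma~\ref{monlem}(i) and Proposition~\ref{rankprop},
$\theta(T_bU) = \fh$ for general $b$.

Fix such a $b$ at which $U \to W$ is smooth, and put $s = \pi(b)$. Choose
$b_0 \in P_s$ with $b_0(A) = F^{\bullet}_s$. Any $b' \in P_s$ with
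$\beta(b') \in Y_{\alpha}$ satisfies $b'(B) = b_1(B)$ for some
$b_1 \in b_0\bG_A$, by the definition of $Y_{\alpha}$. So the fibre $U_s$ lies in
the double coset $b_0 \bG_A \bG_B$. Write $b = b_0xy$ with $x \in \bG_A$ and
$y \in \bG_B$. On $P_s$ we have $\omega = g^{-1}dg$, which maps the tangent space
of the double coset at $b$ onto $\Ad(y^{-1})(\fa + \fb)$. Hence $\theta$ induces
a surjection
\[ T_bU / (K \oplus T_bU_s) \longrightarrow \fh / \Ad(y^{-1})\pr(\fa + \fb) . \]
The source has dimension $\dim W - d$, and the target has dimension $c_{\alpha}$
by \eqref{codim}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Apply Theorem~\ref{critthm} with $d = e+1$. For the $C_j$, take dense locally
closed pieces of the geometric components of the loci
$[S_{\kappa(\pp),\alpha}]^{>e}$. Every component $W$ of $\cZ_{\C}$ has
\[ \dim W \leq \dim S_{\C} \leq e + c_{\alpha} < d + c_{\alpha} , \]
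so $\bH_W \neq \bH$. In particular $\cZ \neq S$. Among the closed irreducible
subvarieties $W' \supset W$ with $\dim \bH_{W'} < \dim \bH$, choose a maximal
one. It is weakly special and differs from $S_{\C}$.
\end{proof}

\section{Application to Shimura Varieties}
\label{shimsec}

We first recall the Bruhat strata, following \cite[\S3]{Urb22b}. Suppose the
Shimura datum $(G, D)$ is of Hodge type. After enlarging $R$, the model $\cX$ is
a disjoint union of smooth $R$-schemes $S$ with connected complex fibre. Each
carries a polarized abelian scheme with quasi-finite period map, and flat Hodge
tensors on its first de Rham cohomology with stabilizer $G$ \cite{Kis10, Lov17}.
Modulo each prime, the two filtrations are part of a $G$-zip of fixed type
\cite{Zha18}. In particular, each is defined at every geometric point by a
cocharacter of $G$, whose conjugacy class does not depend on the point. So
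($\pp$-Hodge) holds. The Bruhat strata are the loci where
$(\cH_s, F^{\bullet}_s, F^{\bullet}_{c,s}, \nu_s)$ has a given isomorphism class.

The group $G$ contains the scalars and preserves the polarization up to a scalar.
Adding the polarization to $\nu$ therefore changes no isomorphism class, and
replaces $G$ by its intersection $\bG$ with the symplectic group.

Assume that $G^{\mathrm{ad}}$ is $\Q$-simple. An irreducible $W \subset S_{\C}$
lying in no proper special subvariety has the same generic Mumford-Tate group as
$S_{\C}$, and the derived group of this group is $G^{\mathrm{der}}$
\cite[\S2]{Moo98}. By \cite[Thm.~1]{And92} and Lemma~\ref{monlem}(iii), whose
proof does not use simplicity, we conclude that
\begin{equation}
\label{generic}
\dim W > 0 \text{ and } W \text{ lies in no proper special subvariety}
\quad \Longrightarrow \quad \bH_W = G^{\mathrm{der}} .
\end{equation}
We may assume $\dim X > 0$. Taking $W = S_{\C}$ shows that
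$\bH = G^{\mathrm{der}}$, so Theorem~\ref{critthm} applies to $S$.

\begin{lem}
\label{dimlem}
For almost all $\pp$, each non-empty stratum $S_{\kappa(\pp),\alpha}$ has
dimension at least $\dim X - c_{\alpha}$.
\end{lem}

\begin{proof}
Let $Y' \subset Y$ be the subbundle of flags in the $\bG$-conjugacy class of
$B_{\alpha}$. Over $\C$, the set $Y_{\alpha}$ is a smooth locally closed
subvariety of the smooth variety $Y'$, of codimension $\dim \fg/(\fa + \fb)$.
This number is $c_{\alpha}$, since $\fg$ is the sum of $\fh$ and its centre, and
the centre lies in $\fa$. The same description holds modulo almost all $\pp$. If
the stratum is non-empty, $F^{\bullet}_c$ is a section of $Y'_{\kappa(\pp)}$, and
the stratum is the preimage of $Y_{\alpha}$. Near each of its points it is thus
cut out by $c_{\alpha}$ equations.
\end{proof}

For a datum of abelian type, after enlarging $R$, each component of $\cX$ is the
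image under a finite morphism of a component of a Hodge-type model with the same
adjoint datum \cite{Kis10, Lov17}. Its Bruhat strata are by definition the images
of those of the cover (\cite[\S3]{Urb22b}, following \cite{SZ21}).

\begin{proof}[Proof of Theorem~\ref{shimthm}]
The finite morphisms just described preserve dimensions, and send proper special
subvarieties to proper special subvarieties. Pulling back $\cT$, we may assume
the datum is of Hodge type. There are finitely many components $S$ and finitely
many types, and Zariski closure commutes with finite unions. So we may also fix
$S$ and assume that $\alpha$ is independent of $\pp$.

Let $W$ be a component of $\cZ_{\C}$. Its existence forces the stratum to be
non-empty for infinitely many $\pp \in \mathcal{P}$. The hypothesis and
Lemma~\ref{dimlem} then give
\[ \dim W \leq \dim \cT_{\C} \leq e + c_{\alpha} . \]
Apply Theorem~\ref{critthm}, with $d = e+1$, to the geometric components of the
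loci $[\cT_{\kappa(\pp)} \cap S_{\kappa(\pp),\alpha}]^{>e}$. It shows that
$\dim W > 0$ and $\bH_W \neq G^{\mathrm{der}}$. By \eqref{generic}, $W$ lies in a
proper special subvariety.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{siegelthm}]
Passing to a finite cover and discarding finitely many primes, we may assume
$n \geq 3$. By Dieudonn\'e theory, $\dim \Hom(\alpha_p, E)$ is the dimension of
$F^1 \cap F^1_c$ in $H^1_{\mathrm{dR}}(E)$. Pairs of Lagrangian subspaces meeting
in dimension $k$ form a single orbit of the symplectic group. So $S_{k,p}$ is a
Bruhat stratum. Its codimension is $k(k+1)/2$ \cite[Ex.~4.3]{Wed14}, and
Theorem~\ref{shimthm} applies.
\end{proof}

\end{document}
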